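\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newcommand\mf{\mathfrak}
\newcommand\ord{\operatorname{ord}}
\newcommand\su{\mathfrak{su}}
\newcommand\so{\mathfrak{so}}
\def\sp{\mathfrak{sp}}
\newcommand\h{\mathfrak{h}}
\newcommand\hin{\mathfrak{h}_{\rm in}}
\newcommand\hout{\mathfrak{h}_{\rm out}}

\title{The $\mathfrak{e}_8$ Gauging Condition for Unpaired Tensors\\ and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in any F-theory Weierstrass model, the algebras on curves meeting an unpaired $-1$ curve embed together in $\mf e_8$, with Dynkin indices equal to the intersection numbers. The curves may be singular, tangent or concurrent, and no Tate form is assumed. The only hypothesis is that the $-1$ curve contains no $(4,6)$ point. The same statement holds for $-2$ curves with $\su(2)$ in place of $\mf e_8$. For transverse intersections with Kodaira types $I_1$ and $II$, we determine the maximal algebras and construct each of them.

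We also prove a converse: every pair of simple algebras that embeds in $\mf e_8$ with both indices equal to one occurs on two curves meeting an unpaired $-1$ curve. The converse fails for three algebras.
\end{abstract}

\section{Introduction}

The classification of six-dimensional superconformal field theories \cite{HMV,HMRV} uses $-1$ curves without gauge algebra to join curves that carry one. The rule for doing so, called the gauging condition or the $E_8$ rule, is that the neighboring algebras must fit together inside $\mf e_8$. Field theory predicts more. A gauge algebra on a curve $C$ acts on the string wrapped on the $-1$ curve $\Sigma$ by a current algebra of level $C\cdot\Sigma$ \cite{KSV}, so its embedding in $\mf e_8$ should have that Dynkin index. This refined rule is an input to recent bounds on 6D supergravity \cite{KX}, where arbitrary intersection numbers must be considered.

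Less has been derived from the geometry. An unpaired curve has Kodaira type $I_0$, $I_1$ or $II$. For type $I_0$, the rule comes from the theory of rational elliptic surfaces \cite{MP,Persson}. Morrison and Rudelius \cite{MR} studied types $I_1$ and $II$ by counting orders of vanishing, following \cite{BMR}. They considered transverse intersections and simple tangencies, and obtained only estimates for neighbors of types $I_7$, $I_8$, $I_9$. They disposed of the last two by asserting that $\sp(4)\oplus\mf g_2$ is a subalgebra of $\mf e_8$. It is not, by \eqref{c} below, so their argument has a gap. Merkx \cite{Merkx} refined the counting and extended it to theories with many tensors. His results are upper bounds, and they assume transversality and Tate forms. Johnson and Taylor \cite{JT} conjectured that the rule holds for all tunings. They also raised the question of its converse, which they tested on pairs of algebras with Tate tunings. Such tunings miss some subalgebras of $\mf e_8$; see \cite{CLT} for the example of $\su(9)$.

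In this note we treat arbitrary Weierstrass models
\begin{equation}
y^2=x^3+fx+g,\qquad \Delta=4f^3+27g^2\not\equiv0,
\end{equation}
with $f$ and $g$ sections of $-4K_B$ and $-6K_B$ on a smooth surface $B$. Throughout, $\Sigma\subset B$ is a smooth rational curve of type $I_0$, $I_1$ or $II$. We assume that $\Sigma$ contains no $(4,6)$ point, meaning a point where $f$ and $g$ have multiplicities at least $4$ and $6$. Such a point would have to be blown up to reach the tensor branch.

Each local analytic branch $C\neq\Sigma$ of $\{\Delta=0\}$ at a point of $\Sigma$ carries an algebra $\mf g_C$, possibly zero, and has a \emph{level} $k_C=C\cdot\Sigma$. Let $\h=\bigoplus_C\mf g_C$, and let $\h_1$ be the sum over branches of level one, which are those that are smooth and transverse to $\Sigma$. We have three results.

\begin{itemize}
\item[\bf (A)] {\it If $\Sigma^2=-1$, there is an embedding $\h\subset\mf e_8$ in which each $\mf g_C$ has Dynkin index $k_C$. If $\Sigma^2=-2$, the same holds with $\su(2)$ in place of $\mf e_8$.}

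\item[\bf (B)] {\it Let $\Sigma^2=-1$. For type $I_1$, the algebra $\h_1$ embeds with all indices one in one of
\[
\so(15),\quad \so(11)\oplus\sp(2),\quad \so(9)\oplus\so(7),\quad \mf f_4\oplus\su(3),\quad \sp(4)\oplus\su(3).
\]
For type $II$, it so embeds in $\mf f_4\oplus\mf g_2$ or in $\sp(4)$. All seven algebras occur.}

\item[\bf (C)] {\it Let $B$ be the blowup of $\mathbb C^2$ at the origin, with exceptional curve $\Sigma$. Simple algebras $\mf g_L$ and $\mf g_R$ occur on the two coordinate axes in some model as above if and only if $\mf g_L\oplus\mf g_R$ embeds in $\mf e_8$ with indices $(1,1)$. In contrast, $\sp(3)\oplus\mf g_2\oplus\su(2)$ embeds with indices $(1,1,1)$, but never occurs on three curves transverse to an unpaired $-1$ curve.}
\end{itemize}

The gauge algebra of an irreducible curve embeds with index one in the algebra of each of its local branches. Embedding diagonally, (A) therefore gives the refined rule for global curves in any base, compact or not.

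The method is to slice the threefold along curves parallel to $\Sigma$ and let the slices approach $\Sigma$. After a rescaling they converge to a surface with ADE singularities. The absence of $(4,6)$ points forces the rescaling to be fractional, so the limit has a cyclic symmetry, and this leaves only a few cases. Section \ref{sec:tools} sets this up. Section \ref{sec:adj} proves (A) and the bounds in (B). Section \ref{sec:models} gives the constructions and proves (C).

\section{The Tools}\label{sec:tools}

\subsection{Levels}

Let $d_C$ be the order of $\Delta$ along $C$. Since $-K_B\cdot\Sigma=2+\Sigma^2$, a $-1$ curve has
\begin{equation}\label{count}
\sum_C d_Ck_C=12,\ 13,\ 14\qquad\text{for types } I_0,\ I_1,\ II.
\end{equation}
The algebra $\mf g_C$ is obtained by folding the ADE diagram of the fiber by its monodromy around $C\cap\Sigma$, which is computed from the usual monodromy covers \cite{Tate,GM}. As in \cite{MR}, a non-split $I_n$ gives $\sp(\lfloor n/2\rfloor)$. We call $C$ \emph{multiplicative} if it has type $I_n$, and a \emph{flavor branch} if $\mf g_C\ne0$.

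We write $\mf g^{(k)}$ for $\mf g$ equipped with $k$ times its normalized invariant form. From now on $\h=\bigoplus\mf g_C^{(k_C)}$, and \emph{all inclusions preserve the forms}. On $\so(n)$ we always use half the trace form, so that $\so(3)=\su(2)^{(2)}$. Besides root subsystems, block sums and the diagonal $\mf g^{(k)}\subset\mf g^{\oplus k}$, we use these standard inclusions \cite{Dynkin}:
\begin{gather*}
\sp(n)\subset\su(2n),\quad \su(n)\subset\so(2n),\quad \so(n)^{(2)}\subset\su(n),\quad \su(n)^{(2)}\subset\sp(n),\\
\su(3)^{(3)}\subset\so(8),\quad \sp(3)^{(2)}\subset\so(14),\quad \su(3),\ \su(2)^{(3)}\subset\mf g_2\subset\so(7),\\
\so(9),\ \ \sp(3)\oplus\su(2),\ \ \su(3)\oplus\su(3)^{(2)}\subset\mf f_4,\qquad
\mf f_4,\ \sp(4)\subset\mf e_6,\qquad \mf f_4\oplus\mf g_2\subset\mf e_8 .
\end{gather*}
In particular $\su(2)^{(4)}\subset\su(3)$ and $\su(2)^{(5)}\subset\su(5)$. A set of multiplicative branches with $\sum d_Ck_C=M$ contributes a subalgebra of $\su(M)$.

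An inclusion $\bigoplus\mf g_i^{(k_i)}\subset\mf e_8$ implies the central charge bound \cite{GKO}
\begin{equation}\label{c}
\sum_i\frac{k_i\dim\mf g_i}{k_i+h_i^\vee}\le 8 .
\end{equation}
For $\sp(4)\oplus\mf g_2$, the left side is at least $6+14/5$.

We also need the following fact \cite{OS}.
\begin{itemize}
\item[(R)] Let $\deg f\le4$ and $\deg g\le6$ define a Weierstrass surface over $\mathbb P^1$ with $\Delta\not\equiv0$, minimal at every point including $\infty$. Then the root lattices of its fibers embed orthogonally in $E_8$.
\end{itemize}
In $E_8$, the orthogonal complements of $D_5$ and $A_5$ are $A_3$ and $A_2+A_1$.

\subsection{Folding}

Let $J$ be a simply laced Dynkin diagram, possibly disconnected, with an automorphism $\mu$. Define $\mf k(J,\mu)$ as a sum over the orbits of components. An orbit of length $k$ contributes the folding of one of its components by $\mu^k$, at level $k$.

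\begin{lemma}\label{fold}
Let $J$ be a set of simple roots of an irreducible ADE root system $\Gamma$. Let $\mu$ be an automorphism of the root system preserving $J$, and let $\tau$ be the diagram automorphism of $\Gamma$ that agrees with $\mu$ modulo the Weyl group. Then $\mf k(J,\mu)\subset\mf k(\Gamma,\tau)$.
\end{lemma}

\begin{proof}
For $\tau=1$, use the Levi subalgebra defined by $J$. Four cases remain.

\emph{$\Gamma=A_{n-1}$.} Here $\mu$ is minus a permutation, and $J$ divides the $n$ coordinates into blocks. An orbit of $k$ blocks of size $r$ gives $\su(r)^{(k)}$ for $k$ even and $\sp(\lfloor r/2\rfloor)^{(k)}$ for $k$ odd. Both lie in $\sp(\lfloor rk/2\rfloor)$, so the sum lies in $\sp(\lfloor n/2\rfloor)$.

\emph{$\Gamma=D_n$, with $\tau$ of order two.} Here $\mu$ is a signed permutation with an odd number of sign changes. The set $J$ consists of a $D_r$, with $r=0$ or $r\geq2$, and blocks of type $A$ on the remaining coordinates, where blocks of size one are allowed. If $\mu$ changes an odd number of signs on $D_r$, the algebra lies in $\so(2r-1)\oplus\so(2n-2r)$. Otherwise some block of odd size $2l+1$ returns to itself with its sign reversed. It contributes only $\sp(l)\subset\so(4l)$, so the algebra lies in $\so(2n-2)$. In both cases it lies in $\so(2n-1)$.

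\emph{$\Gamma=D_4$, with $\tau$ of order three.} Now $\mu$ permutes the three $\mathbf 8$'s cyclically. A subdiagram $2A_1$ or $A_3$ singles out one of them, so it cannot be preserved. The components of $3A_1$ must be permuted cyclically for the same reason. The possible algebras are $0$, $\su(2)$, $\su(2)^{(3)}$, $\su(3)$ and $\mf g_2$.

\emph{$\Gamma=E_6$.} Now $\mu$ carries the restriction of the $\mathbf{27}$ to $J$ into its dual. If $J$ is isomorphic to a subdiagram of $D_4$, the algebra lies in $\so(8)$. If $J$ is one of
\[
A_2+A_1,\quad A_3+A_1,\quad A_4,\quad A_4+A_1,\quad A_5,\quad D_5,\quad E_6,
\]
the restriction is not self-dual, so $\mu$ acts by the only nontrivial symmetry of $J$. The algebra then lies in $\sp(3)\oplus\su(2)$, $\so(9)$ or $\mf f_4$.

The remaining diagrams lie in $3A_2$, under which $\mathbf{27}=(\mathbf3,\bar{\mathbf3},\mathbf1)+(\mathbf1,\mathbf3,\bar{\mathbf3})+(\bar{\mathbf3},\mathbf1,\mathbf3)$. For $J=A_2+2A_1$, this shows that $\mu$ either flips $A_2$ or exchanges the $A_1$'s. For $J=2A_2$ or $2A_2+A_1$, it either flips both $A_2$'s or exchanges them. The algebra lies in $\su(2)^{\oplus3}$ or $\su(3)\oplus\su(3)^{(2)}$, hence in $\mf f_4$.
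\end{proof}

\subsection{Limits of slices}

Choose coordinates $(\sigma,z)$ at $P\in\Sigma$ with $\Sigma=\{z=0\}$, and regard the threefold as a family of surfaces parametrized by $z$. The use of such families of ADE singularities is familiar from \cite{KV}. A flavor branch $C$ produces $k_C$ singular points on a nearby slice.

\begin{lemma}\label{limit}
Suppose that after a base change $z=w^M$, the family over $w\neq0$ is extended to a flat family with central fiber $T$, and that the deck transformation $\gamma$ extends as well. Let $p\in T$ be an ADE point of type $\Gamma$ whose $\gamma$-orbit has length $k$, and let $\gamma^k$ act on $\Gamma$ by $\tau$. Then the flavor branches whose singular points tend to this orbit contribute a subalgebra of $\mf k(\Gamma,\tau)^{(k)}$. The singular points tending to $p$ form a subdiagram of $\Gamma$.
\end{lemma}

\begin{proof}
Using $z^{1/k}$ as the parameter divides all levels by $k$, so we may take $k=1$. By simultaneous resolution \cite{Brieskorn,Slodowy}, the minimal resolution of a nearby slice, within a small ball about $p$, has second homology equal to the root lattice $Q$ of $\Gamma$. Its exceptional curves form a subset $J$ of a system of simple roots. Monodromy in $z$ is an isometry $\mu$ of $Q$ preserving $J$, and the branches contribute exactly $\mf k(J,\mu)$.

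The group $Q^*/Q$ is the first homology of the boundary. The boundaries form a trivial bundle over the whole $w$-disc, so $\mu$ acts on $Q^*/Q$ as $\gamma^{\pm1}$ does. Diagram automorphisms act faithfully on $Q^*/Q$, while the Weyl group acts trivially. Thus $\mu$ has class $\tau^{\pm1}$, and Lemma \ref{fold} applies.
\end{proof}

Most of our limits arise by rescaling. Give $z$ weight $1$ and $\sigma$ a rational weight $\rho>0$ with denominator $q$. Suppose that $f$ and $g$ have weighted orders at least $2\kappa$ and $3\kappa$. Substituting
\begin{equation}\label{rescale}
(\sigma,x,y)\to(z^\rho\sigma,\ z^\kappa x,\ z^{3\kappa/2}y)
\end{equation}
and letting $z\to0$ gives a surface
\[
T:\quad y^2=x^3+f_T(\sigma)x+g_T(\sigma).
\]
Here $f_T,g_T$ are the parts of $f,g$ of weights $2\kappa,3\kappa$, evaluated at $z=1$. These weighted homogeneous parts themselves define a Weierstrass threefold, the \emph{initial model}. It has the same $T$ and $\gamma$, so $\tau$ can be read from its monodromy covers. Since $\gamma$ multiplies $\sigma$ by a primitive $q$-th root of unity, singular points over $\sigma\ne0$ have orbits of length $q$.

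Define the \emph{slope} of a branch at $P$ by $r_C=\ord_C\sigma/\ord_Cz$, with orders taken on its normalization. The denominator of $r_C$ divides $k_C=\ord_C z$. Branches with $r_C\ge\rho$ tend to finite values of the rescaled $\sigma$, and those with $r_C>\rho$ tend to $\sigma=0$. Their singular points tend to singular points of $T$, because $x$ is a root of a monic cubic and stays bounded. If $\Delta_T\not\equiv0$, Hurwitz's theorem gives
\begin{equation}\label{seen}
\sum_{r_C\ge\rho}d_Ck_C=\deg\Delta_T .
\end{equation}

One rescaling will be used for all three Kodaira types. Suppose that $f|_\Sigma$ and $g|_\Sigma$ vanish at $P$ to orders at least $4$ and $6$, possibly identically. Let $\lambda$ be the least of the numbers
\begin{equation}\label{lambda}
\frac a{4-j}\quad(z^a\sigma^j\text{ occurs in }f,\ j<4),\qquad
\frac a{6-j}\quad(z^a\sigma^j\text{ occurs in }g,\ j<6).
\end{equation}
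Because $P$ is not a $(4,6)$ point, $0<\lambda<1$. The \emph{standard limit} is \eqref{rescale} with $\rho=\lambda$ and $\kappa=2\lambda$. It has $2\le q\le6$. A monomial $\sigma^j$ can occur in $f_T$ only if $q\mid4-j$, and in $g_T$ only if $q\mid6-j$. At least one monomial other than the leading terms $\alpha\sigma^4$ and $\beta\sigma^6$ does occur. Branches of level one have slope at least $1$, so they tend to $\sigma=0$.

Table \ref{std} lists the cases with $q\ge3$. The $I_0^*$ there has cover $\psi^3+cz^{3\lambda}$, which is irreducible, and the $IV$ has cover $\psi^2-cz^{4\lambda}$ with $4\lambda$ odd.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
$q$&$f_T$&$g_T$&fiber at $\sigma=0$&algebra\\\hline
3&$\alpha\sigma^4+b\sigma$&$\beta\sigma^6+c\sigma^3+c'$&$I_0,\ III,\ I_0^*$&$0,\ \su(2),\ \mf g_2$\\
4&$\alpha\sigma^4+b$&$\beta\sigma^6+c\sigma^2$&$I_0,\ IV$&$0,\ \su(2)$\\
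$5,6$&$\alpha\sigma^4$&$\beta\sigma^6+c\sigma^{6-q}$&$II,\ I_0$&$0$
\end{tabular}
\caption{Standard limits with $q\geq3$.}\label{std}
\end{table}

For $q=2$, the polynomials $f_T,g_T$ depend on $u=\sigma^2$ and define a surface $\bar T$ over the $u$-line. The initial model is homogeneous of degrees $(2,3)$ in $(\sigma^2,z)$. The fiber $K$ of $\bar T$ at $u=0$ therefore determines the algebra along $\sigma=0$:
\begin{equation}\label{K}
\begin{array}{c|cccc}
K&I_j&II&III&IV\\\hline
\text{fiber along }\sigma=0&I_{2j}^{ns}&IV^s&I_0^{*,ss}&IV^{*,ns}\\
\text{algebra}&\sp(j)&\su(3)&\so(7)&\mf f_4
\end{array}
\end{equation}
Up to constants, the four covers are $\psi^2+z$, $\psi^2-z^2$, $\psi^3+z\psi$ and $\psi^2-z$.

\subsection{Pinch points}

We need one statement about limits with non-isolated singularities.

\begin{lemma}\label{pinch}
Consider a Weierstrass family with parameter $w$ and central fiber $y^2=x^2(x+\phi(\sigma))$, where $\phi$ has a simple zero at $\sigma=0$. Let $\Delta$ have order $d$ in $w$, and let $(\Delta/w^d)|_{w=0}$ have order $N+2$ in $\sigma$. Then $N\ge0$, and the branches through $\sigma=w=0$, with levels measured by $w$, contribute a subalgebra of $\so(2N)$. If $d=1$, they contribute a subalgebra of $\so(2N-1)$.
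\end{lemma}

\begin{proof}
In the coordinates $x$ and $v=x+\phi$, the central fiber is $y^2=vx^2$. The Jacobian ideal of $vx^2$ is $(vx,x^2)$. Removing terms in this ideal order by order in $w$, finitely many coordinate changes bring the family to the form
\[
y^2=F=vx^2+b(w)x+c(v,w)+O(w^{d+1}).
\]
For fixed $\sigma\ne0$, the discriminant is, to leading order in $w$, equal to $4v^3$ times the critical value $c-b^2/4v$. Hence $4vc-b^2$ has order $d$ in $w$. Its two terms cannot cancel, since $b$ is independent of $v$. So $b=w^{d/2}b_0+\cdots$ and $c=w^dc_0(v)+\cdots$, with $N=\ord_v(4vc_0-b_0^2)$.

Rescale $x$ and $y$ by $w^{d/2}$. The equation $\partial_vF=0$ shows that singular points stay bounded, and the limit is $y^2=vx^2+b_0x+c_0(v)$. Over $v=0$ it is smooth if $N\le1$, has two $A_1$ points if $N=2$, and has one $D_N$ point if $N\ge3$, where $D_3=A_3$. For $d=1$ the deck transformation is $(x,y)\to(-x,-y)$, which acts on $D_N$ by the diagram involution, also when $N=2$. Now apply Lemma \ref{limit}.
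\end{proof}

\section{Adjacencies at Arbitrary Level}\label{sec:adj}

For each Kodaira type we take $\Sigma^2=-1$, and treat $\Sigma^2=-2$ at the end.

\subsection{Type $I_0$}

If the Weierstrass surface over $\Sigma$ is minimal, apply Lemma \ref{limit} to each of its singular points, without rescaling. Then (R) gives $\h\subset\mf e_8$.

That surface can be non-minimal at a point $P$ even though $P$ is not a $(4,6)$ point of $B$. In that case all twelve zeros of $\Delta|_\Sigma$ lie at $P$. The standard limit has $\deg\Delta_T=12$, so it accounts for every branch. If it were non-minimal at $\sigma=c$, we would have $f_T=\alpha(\sigma-c)^4$ and $g_T=\beta(\sigma-c)^6$. Since $q\ge2$ this forces $c=0$, contrary to the choice of $\lambda$. So (R) applies to $T$, and again $\h\subset\mf e_8$.

For $\Sigma^2=-2$, the section $\Delta|_\Sigma$ has no zeros, and $\h=0$.

\subsection{Type $I_1$}

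After a shift of $x$, the surface over $\Sigma$ is $y^2=x^2(x+\phi)$, and
\begin{equation}
(\Delta/z)|_\Sigma=4\phi^3\eta,\qquad \deg\phi=2,\quad\deg\eta=7 .
\end{equation}
Here $\eta$ is the coefficient of $zx^0$ in the shifted cubic. Branches at points with $\phi\ne0$ are multiplicative.

Suppose first that $\phi$ has two simple zeros, at which $\eta$ has orders $m_1\le m_2$. Lemma \ref{pinch} applies with $d=1$ and $N=m_i+1$. Therefore
\begin{equation}\label{two}
\h\subset\so(2m_1+1)\oplus\so(2m_2+1)\oplus\su(7-m_1-m_2)\subset\so(2m_1+1)\oplus\so(15-2m_1),
\end{equation}
which lies in $\so(16)\subset\mf e_8$.

Now suppose that $\phi=\sigma^2$ near $P$, and let $m=\ord_P\eta$. Take the standard limit at $P$. The discriminant has weighted order at least $12\lambda$ and contains $z\sigma^{6+m}$, so
\begin{equation}\label{mq}
\lambda(6-m)\le1,\qquad\text{and hence}\quad m\ge6-q .
\end{equation}
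On a branch of slope less than $\lambda$, the term $\sigma^4$ dominates $f$. Such a branch is therefore multiplicative.

If $\Delta_T\equiv0$, then $T$ is $y^2=x^2(x+\sigma^2+c)$ with $c\ne0$, and $q=2$. The two pinch points are exchanged by $\gamma$. Apply Lemma \ref{pinch} with $w=z^{1/2}$. Each pinch point accounts for $N+2$ of the $13$ zeros in \eqref{count}, and all other branches are multiplicative. So
\begin{equation}\label{nonnormal}
\h\subset\so(2N)^{(2)}\oplus\su(9-2N)\subset\su(9)\subset\mf e_8 .
\end{equation}

Otherwise $\deg\Delta_T=12-n$, where $n$ is a positive multiple of $q$. The surface $T$ is then minimal and has an $I_n$ fiber at infinity. Note that $n=6-m$ whenever the first inequality in \eqref{mq} is an equality. Write $\h=\hin\oplus\hout$, where $\hin$ comes from the branches at $P$ of slope at least $\lambda$. All remaining branches are multiplicative, and by \eqref{count} and \eqref{seen} they have $\sum d_Ck_C=n+1$. With $R_T$ the root system of the finite singular points of $T$, we have
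\begin{equation}\label{inout}
\hout\subset\su(n+1),\qquad R_T+A_{n-1}\subset E_8 .
\end{equation}
Thus $n\le9$, and we are done whenever $\hout\subset\su(n)$. We go through the values of $q$.

\medskip\noindent\emph{The cases $q=5,6$.} Here $\Delta_T=27c\,\sigma^{12-2q}(2\beta\sigma^q+c)$. So $n=q$, $\hin=0$ and $\h\subset\su(7)$.

\medskip\noindent\emph{The case $q=4$.} The polynomial $\Delta_T$ has degree at most two in $\sigma^4$, so $R_T$ is empty, $A_2$ or $4A_1$. Correspondingly $\hin$ lies in $0$, $\su(2)$ or $\su(2)^{(4)}$. For $n=4$ we get $\h\subset\su(3)\oplus\su(5)$. For $n=8$, \eqref{inout} forces $R_T$ to be empty. In both cases $\h\subset\su(9)$.

\medskip\noindent\emph{The case $q=3$.} The polynomial $\Delta_T$ has degree at most three in $\sigma^3$. In the three cases of Table \ref{std}, it vanishes at the origin to order $0$, $1$ or $2$ in $\sigma^3$. Hence $R_T$ is empty or one of $3A_1$, $3A_2$, $A_1$, $4A_1$, $D_4$. The algebra $\hin$ lies in $\su(3)^{(3)}$, $\su(2)\oplus\su(2)^{(3)}$ or $\mf g_2$, and so in $\so(8)$.

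For $n=3$ this gives $\h\subset\so(8)\oplus\su(4)\subset\so(16)$. For $n=6$ we have $R_T\subset A_2+A_1$, hence $R_T\subset A_1$ and $\h\subset\su(2)\oplus\su(7)\subset\su(9)$.

For $n=9$ we have $\hin=0$. Also $m\geq4$, since $m=3$ would give $n=3$. Form a partition of $10$ by taking $k_C$ parts equal to $d_C$ for each of the remaining branches. Those at $P$ account for $m+3$ of the total and have slope less than one, so some part is repeated. If some part equals $1$ or $2$, then $\h$ lies in $\su(9)$ or $\su(8)\oplus\su(2)$. Otherwise the partition is $(5,5)$ or $(4,3,3)$. The former gives $\h\subset\su(5)\oplus\su(5)\subset\mf e_8$. The latter would need an $I_4$ branch away from $P$, which is impossible because $7-m\le3$.

\medskip\noindent\emph{The case $q=2$.} The surface $\bar T$ has an $I^*_{n/2}$ fiber at infinity, whose root lattice contains $D_5$. By (R), the root systems of its finite fibers fit together in $A_3$. In particular $K$ is one of the fibers in \eqref{K}, with $j\le4$.

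If $m=4$, then $n=2$ and $\hout\subset\su(3)$, so it suffices to show that $\hin\subset\mf e_6$. The fibers of $\bar T$ at $u\ne0$ contribute at level two, and Table \ref{six} gives the result. For $K=II$ we have used that the discriminant of $\bar T$ has only three other finite zeros.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
$K$&other finite fibers lie in&$\hin$ lies in\\\hline
$I_0,\ I_1$&$A_3$&$\su(2)\oplus\so(6)^{(2)}\subset\su(2)\oplus\su(6)$\\
$I_2,\ III$&$A_1$&$\so(7)\oplus\so(3)\subset\so(10)$\\
$I_3,\ I_4$&$\emptyset$&$\sp(4)$\\
$II$&$A_2$&$\su(3)\oplus\su(3)^{(2)}\subset\mf f_4$\\
$IV$&$\emptyset$&$\mf f_4$
\end{tabular}
\caption{Type $I_1$ with $q=2$ and $m=4$. Every entry is a subalgebra of $\mf e_6$.}\label{six}
\end{table}

If $m\ge5$, the branches away from $P$ have $\sum d_Ck_C\le2$. Those at $P$ of slope less than $1/2$ have level at least $3$, and $\sum d_Ck_C=m+n-6\le9$. There are two possibilities. In the first, all these branches have $d_C\le2$. Since $n$ is even, $\hout\subset\su(n)$ and we are done. In the second, $n=8$ and $\hout\subset\su(3)^{(3)}$. Then $R_T\subset A_1$ by \eqref{inout}, so $\h\subset\so(8)\oplus\so(8)$. This proves (A) for a $-1$ curve of type $I_1$.

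\medskip
We now read off $\h_1$. In \eqref{two} we have $m_1\le3$, and $\so(3)$ has no subalgebra of level one. This gives the three orthogonal algebras in (B).

When $\phi=\sigma^2$, the points other than $P$ contribute a subalgebra of $\su(7-m)\subset\su(q+1)$, by \eqref{mq}. For $q\geq3$, Table \ref{std} shows that $\h_1$ lies in $\mf g_2\oplus\su(4)$, $\su(2)\oplus\su(5)$ or $\su(7)$, all of which lie in $\so(15)$. For $q=2$ and $\Delta_T\not\equiv0$, \eqref{K} puts $\h_1$ in $\mf f_4\oplus\su(3)$ or $\sp(4)\oplus\su(3)$. For $\Delta_T\equiv0$, the level-one branches at $P$ have $f\sim z^2$ and $g\sim z^3$, so they are multiplicative and non-split. They have $\sum d_C\le9$ by the count leading to \eqref{nonnormal}, so again $\h_1\subset\sp(4)\oplus\su(3)$.

For $\Sigma^2=-2$, the section $\phi$ is a nonzero constant and $\deg\eta=2$, so $\h\subset\su(2)$.

\subsection{Type $II$}\label{sec:II}

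Now $z$ divides $f$ and $g$, and $\eta=(g/z)|_\Sigma$ has degree $7$. At a point $P$ with $\ord_P\eta=m$, the branches have $\sum d_Ck_C=2m$. We will show that their algebra $\h_P$ satisfies
\begin{equation}\label{local}
\begin{array}{c|cccccc}
m&1&2&3&4&5&6,7\\\hline
\h_P\subset&0&\su(2)&\mf g_2&\mf f_4&\mf e_7&\mf e_8
\end{array}
\end{equation}
The values of $m$ add up to $7$. If all are at most $4$, then \eqref{local} gives $\h\subset\mf f_4\oplus\mf g_2$. If one equals $5$, it gives $\h\subset\mf e_7\oplus\su(2)$. Otherwise $\h=\h_P$ for a single point. So \eqref{local} implies (A).

We rescale with $\kappa=(1+m\rho)/3$, so that $x^3$ and $z\sigma^m$ have equal weight. This is allowed provided that
\begin{equation}\label{rho}
a-1\ge(m-j)\rho\ \text{ for } z^a\sigma^j\text{ in }g,\qquad
3a-2\ge(2m-3j)\rho\ \text{ for } z^a\sigma^j\text{ in }f .
\end{equation}
Then $g_T$ has degree $m$, and we may take it to be monic. Also $3\deg f_T<2m$, so $T$ accounts for every branch at $P$. For small $\rho$ the initial model is $y^2=x^3+z\sigma^m$, and Lemma \ref{limit} gives \eqref{local} for $m\le4$.

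For $m\ge5$, take the largest $\rho$ satisfying \eqref{rho}. If $\rho=1$ were allowed, $P$ would be a $(4,6)$ point. So $\rho<1$ and $q\ge2$. A monomial $\sigma^j$ can occur in $g_T$ only if $q\mid m-j$, and in $f_T$ only if $q\mid 2m-3j$. By maximality, $(f_T,g_T)\neq(0,\sigma^m)$.

\medskip\noindent\emph{The case $m=5$.} The surface $T$ is a noncentral fiber of the semiuniversal deformation of the $E_8$ singularity, so its singularities form a proper subdiagram of $E_8$ \cite{Slodowy}.

If $q=2$, equality in the second condition of \eqref{rho} reads $6a+3j=14$, which is impossible. So $f_T=0$ and $g_T$ is odd, and the diagram is empty, $D_4$ or $2A_2$.

If $q\ge3$ and $T$ is singular over some $\sigma\neq0$, the diagram has three isomorphic components. The only such subdiagrams of $E_8$ are $3A_1$, $4A_1$ and $A_2+3A_1$. If $q\geq3$ and there is no such point, the diagram is connected or empty. It is not $D_7$, which would require a $\sigma^3$ term in $g_T$. All the remaining diagrams, including $A_7$, are root subsystems of $E_7$.

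\medskip\noindent\emph{The case $m=6$.} The surface $T$ is minimal, by the argument used for type $I_0$. So (R) gives $\h_P\subset\mf e_8$.

\medskip\noindent\emph{The case $m=7$.} The limits with $q\ge3$ are listed in Table \ref{seven}. For $q=4$, a $\sigma^2$ term in $f_T$ would need $3a-2=8\rho\in\{2,6\}$, so there is none. For $q=5$,
\[
\Delta_T=\sigma^4\bigl(4b^3\sigma^5+27(\sigma^5+c)^2\bigr),
\]
which has at most one orbit of double roots away from the origin, and none if $c=0$. For $q\geq7$ there are no singular points over $\sigma\ne0$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
$q$&$f_T$&$g_T$&singularities, if any&$\h_P$ lies in\\\hline
$3,6$&$0$&$\sigma^7+b\sigma^4+c\sigma$&$E_6$ or $3A_2$&$\mf e_6$\\
$4$&$0$&$\sigma^7+c\sigma^3$&$D_4$&$\so(8)$\\
$5$&$b\sigma^3$&$\sigma^7$&$E_7$&$\mf e_7$\\
$5$&$b\sigma^3$&$\sigma^7+c\sigma^2,\ c\ne0$&$A_2$ or $A_2+5A_1$&$\su(3)\oplus\su(2)^{(5)}\subset\su(8)$\\
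$7$&$b$&$\sigma^7+c$&$A_6$&$\su(7)$\\
$\ge8$&$b\sigma^j,\ j\le2$&$\sigma^7$&$A_1$ or $D_4$&$\so(8)$
\end{tabular}
\caption{Type $II$ with $m=7$ and $q\ge3$.}\label{seven}
\end{table}

It remains to take $\rho=1/2$. The monomials of $f$ and $g$ then satisfy $a+j/2\ge3$ and $a+j/2\ge9/2$, respectively.

Suppose first that every flavor branch has slope $1/2$. The corresponding curves in the initial model are $v=\sigma^2-cz=0$ with $c\ne0$, and their discriminant orders add up to at most $7$. Each is parametrized by $\sigma$. Doubling all weights, $(\sigma,v,f,g,\Delta)$ have weights $(1,2,6,9,18)$. The monodromy covers for $I_n$, $IV$ and $I_1^*$ are given by the square roots of
\begin{equation}\label{odd}
g/f,\qquad g/v^2,\qquad (\Delta/v^7)(vf/g)^3 .
\end{equation}
These have weights $3$, $5$ and $1$, so they restrict to odd powers of $\sigma$, and all three fibers are non-split. If there is no starred fiber, each curve of order $d$ thus carries a subalgebra of $\sp(\lfloor d/2\rfloor)$. A starred fiber must be $I_0^*$ or $I_1^*$, and it leaves no room for another algebra. Hence
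\begin{equation}
\h_P\subset\sp(3)^{(2)}\subset\so(14)\qquad\text{or}\qquad\h_P\subset\so(9)^{(2)}\subset\su(9).
\end{equation}

Suppose instead that some flavor branch $C$ has slope greater than $1/2$. Then $T$ is singular over $\sigma=0$, so $z^3$ is absent from $f$ and $z^4\sigma$ is absent from $g$. All monomials of $f$ now have $a+j\ge4$, and all monomials of $g$ other than $z^5$ have $a+j\ge6$. As $P$ is not a $(4,6)$ point, $z^5$ must occur. The identity
\[
a+\tfrac23j=\tfrac23\left(a+\tfrac12j\right)+\tfrac13(a+j)
\]
shows that we may also rescale with $(\rho,\kappa)=(2/3,5/3)$. The limit is
\[
y^2=x^3+b\sigma^2x+b'\sigma^3+c,\qquad c\ne0,
\]
which is smooth by Euler's identity. So every flavor branch has slope in $[1/2,2/3)$, and hence level at least two. Moreover $k_C\ge5$, since $1/2<r_C<2/3$. By \eqref{count}, $d_C=2$, and $\h_P$ is either $\su(2)^{(k)}$ with $5\le k\le7$ or $\su(2)^{(5)}\oplus\su(2)^{(2)}$. Each lies in $\su(2)^{(5)}\oplus\su(2)\oplus\su(2)\subset\su(9)$. This proves \eqref{local}.

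\medskip
For (B), it suffices to prove the following when $m\ge5$:
\begin{equation}\label{one}
\text{the level-one part of $\h_P$ lies in $\mf f_4$, or else $m\geq6$ and it lies in $\sp(4)$.}
\end{equation}
Take the standard limit, in which now $\alpha=\beta=0$. For $q\ge3$, Table \ref{std} gives a subalgebra of $\mf g_2$. For $q=2$, both $f_T$ and $g_T$ have degree at most one in $u$, because $z\sigma^4$ is absent from $g$. If $\Delta_T\not\equiv0$, it has degree at most three in $u$, and \eqref{K} gives a subalgebra of $\sp(3)$, $\su(3)$ or $\so(7)$. All of these lie in $\mf f_4$.

If $\Delta_T\equiv0$, then $f_T$ and $g_T$ are nonzero constants. The level-one branches have $f\sim z^2$ and $g\sim z^3$, so they are multiplicative and non-split. They contribute a subalgebra of $\sp(l)$, with $l=\sum\lfloor d_C/2\rfloor$. To bound $l$, return to the maximal $\rho$ in \eqref{rho}, and let $\Gamma$ be the singularity of that limit over $\sigma=0$. By Lemma \ref{limit}, $\Gamma$ has $l$ mutually non-adjacent nodes.

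The monomial $z^3$ in $g$ gives $\rho\le2/m$. Apart from $z^2$ in $f$ and $z^3$ in $g$, all monomials have $a+j/2>2$ and $a+j/2>3$, respectively. It follows from \eqref{rho} that $\rho=2/m$ for $m=5,6$, and the fiber over $\sigma=0$ is then multiplicative. For $m=5$ we get $\Gamma=A_4$, so $l\le2$. For $m=6$ we get $\Gamma=A_r$ with $r\le8$, so $l\le4$. For $m=7$ the denominator of $\rho$ is at least $4$, and Table \ref{seven} gives $l\le4$. This proves \eqref{one}.

For $\Sigma^2=-2$ we have $\deg\eta=2$, and \eqref{local} gives $\h\subset\su(2)$. The proof of (A) is complete.

\subsection{Tangencies}

For an intersection of multiplicity $k$, the condition proposed in \cite{MR} was $\mf g^{\oplus k}\subset\mf e_8$. This is stronger than $\mf g^{(k)}\subset\mf e_8$, and it does not hold for general flavor curves. On $\mathbb C^2$ with coordinates $(s,t)$, take
\begin{equation}
f=-3t(s^2-t^3)^2,\qquad g=2s(s^2-t^3)^3,\qquad\Delta=108(s^2-t^3)^7 .
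\end{equation}
Blow up the origin by $s=z\sigma$, $t=z$, and divide $(f,g)$ by $(z^4,z^6)$. The result is
\[
f=-3z(\sigma^2-z)^2,\qquad g=2z\sigma(\sigma^2-z)^3 .
\]
The exceptional curve has type $II$. The only zero of $\eta$ is at $\sigma=0$, where $f$ has multiplicity $3$, so there is no $(4,6)$ point. The smooth curve $z=\sigma^2$ is tangent to $\Sigma$ and has type $I_1^*$, which is non-split by \eqref{odd}. Thus $\h=\so(9)^{(2)}$. This algebra saturates \eqref{c}, whereas $\so(9)\oplus\so(9)$ violates it.

\section{Realizable and Unrealizable Configurations}\label{sec:models}

We write models as $y^2=F(x,s,t)$ over $\mathbb C^2$ and blow up the origin. Give $(x,s,t)$ weights $(2,1,1)$, and write $F=F_6+F_7+\cdots$. If $F_6$ has nonzero discriminant, then $\Sigma$ has type $I_0$, and it has no $(4,6)$ point unless that discriminant is a twelfth power. If $F_6=x^2(x+\phi)$ after a shift of $x$, and $\eta=F_7|_{x=0}\ne0$, then $\Sigma$ has type $I_1$ for $\phi\ne0$ and type $II$ for $\phi=0$. A $(4,6)$ point then requires $\ord\phi\ge2$ and $\ord\eta\ge5$.

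\subsection{Pairs}

The condition in (C) is necessary by (A). To prove that it is sufficient, we first list the pairs. By \eqref{c}, one member has central charge at most $4$, so it appears in the first column of Table \ref{pairs}. The other member is a simple subalgebra of index one in the centralizer. The centralizers and their subalgebras follow from Dynkin's classification \cite{Dynkin}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l}
algebra&centralizer&possible partners\\\hline
$\su(2)$&$\mf e_7$&$\su(\le8),\ \sp(\le4),\ \so(\le12),\ \mf g_2,\ \mf f_4,\ \mf e_6,\ \mf e_7$\\
$\su(3)$&$\mf e_6$&$\su(\le6),\ \sp(\le4),\ \so(\le10),\ \mf g_2,\ \mf f_4,\ \mf e_6$\\
$\sp(2)$&$\so(11)$&$\su(\le5),\ \sp(2),\ \so(\le11),\ \mf g_2$\\
$\su(4)$&$\so(10)$&$\su(\le5),\ \sp(2),\ \so(\le10),\ \mf g_2$\\
$\su(5)$&$\su(5)$&$\su(\le5),\ \sp(2)$\\
$\mf g_2$&$\mf f_4$&$\su(\le4),\ \sp(\le3),\ \so(\le9),\ \mf g_2,\ \mf f_4$\\
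$\so(7)$&$\so(9)$&$\su(\le4),\ \sp(2),\ \so(\le9),\ \mf g_2$\\
$\so(8)$&$\so(8)$&$\su(\le4),\ \sp(2),\ \so(\le8),\ \mf g_2$
\end{tabular}
\caption{Pairs of index $(1,1)$ in $\mf e_8$. Orthogonal partners begin at $\so(7)$.}\label{pairs}
\end{table}

Most pairs come from Tate tuning, as in \cite{JT}. Take
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i=s^{\alpha_i}t^{\beta_i}P_i(s,t).
\]
Here $\alpha_i,\beta_i$ are the Tate orders of $\mf g_L,\mf g_R$ \cite{Tate}. The $P_i$ are generic polynomials of high degree, subject to $a_i$ having multiplicity at least $i$ at the origin. For $\so(12)$ we use the orders $(1,1,3,3,6)$. For $\so(8)$ on $s=0$ we use $(1,2,2,2,4)$ and require $a_4\equiv s^2t^2\bmod s^3$, and likewise on $t=0$. These choices split the monodromy covers. The axes then carry exactly $\mf g_L$ and $\mf g_R$, with monodromy taken along the whole axis. The orders $(\alpha_3,\alpha_4)$ are
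\[
\begin{array}{c|l}
(1,1)&\su(2)\\
(1,2)&\su(3)\\
(2,2)&\sp(2),\ \su(4),\ \mf g_2,\ \so(7),\ \so(8)\\
(2,3)&\su(5),\ \so(9),\ \so(10),\ \mf f_4,\ \mf e_6\\
(3,3)&\sp(3),\ \su(6),\ \so(11),\ \so(12),\ \mf e_7\\
(\geq3,4)&\su(7),\ \sp(4),\ \su(8)
\end{array}
\]

The requirement that $\Sigma$ be unpaired and free of $(4,6)$ points is open in the coefficients, so it is enough to check one member of each family. If $\alpha_3+\beta_3\le3$, keep only $a_3$, and take it to be a cubic form. If $\alpha_4+\beta_4\le4$, keep only $a_4$, and take it to be a quartic form. Both forms are divisible by $st$, so the criterion above is met. For $\mf g_2$ paired with $\so(9)$ or $\mf f_4$, keep only $a_6=s^3t^4$.

Comparison with Table \ref{pairs} leaves sixteen pairs. They are realized in Table \ref{models}, using the polynomials
\begin{align*}
G_1&=x(x+s^2)^2+Ax^2, &\Delta&\propto s^8A(A+4s^2),\\
G_2&=x^3+\bigl((s+t)x+s^2t\bigr)^2, &\Delta&\propto s^6t^3\bigl(4(s+t)^3-27s^2t\bigr),\\
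G_3&=x^2(x+st)+\tfrac14\bigl((s+t)x+s^2t\bigr)^2, &\Delta&\propto s^5t^5(s^2-11st-t^2),\\
G_4&=x^2(x+st)+A(x+st)^2, &\Delta&\propto s^4t^4A(A-4st),\\
G_5&=(x+st)(x^2+s^2t^3), &\Delta&\propto s^6t^7(1+t)^2,\\
G_6&=x^3+t^3(x+s^2)^2, &\Delta&\propto s^6t^6(4t^3-27s^2).
\end{align*}
The first five are specializations of the forms with Mordell--Weil torsion in \cite{AM}. The entries of type $I_0$ are extremal rational elliptic surfaces \cite{MP} or perturbations of them.

\begin{table}[ht]
\centering
\begin{tabular}{cc|l|c}
$s=0$&$t=0$&$F$&type on $\Sigma$\\\hline
$\su(8)$&$\su(2)$&$G_1,\ A=t^2$&$I_0$\\
$\sp(4)$&$\su(2)$&$G_1,\ A=t^2(1+t)$&$I_0$\\
$\su(7)$&$\su(2)$&$G_1+s^7t^3,\ A=t^2$&$I_0$\\
$\sp(4)$&$\su(3)$&$G_1,\ A=t^3$&$I_1$\\
$\sp(3)$&$\su(3)$&$G_1+s^6t^3,\ A=t^3$&$I_1$\\
$\su(6)$&$\su(3)$&$G_2$&$I_0$\\
$\su(5)$&$\su(5)$&$G_3$&$I_0$\\
$\su(5)$&$\su(4)$&$G_3+s^6t^4$&$I_0$\\
$\su(5)$&$\sp(2)$&$G_3+s^6(x+st)^2$&$I_0$\\
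$\so(10)$&$\su(4)$&$G_4,\ A=s^2$&$I_0$\\
$\so(10)$&$\sp(2)$&$G_4,\ A=s^2(1+s)$&$I_0$\\
$\so(9)$&$\su(4)$&$G_4,\ A=s^2(1+t)$&$I_0$\\
$\so(9)$&$\sp(2)$&$G_4,\ A=s^2(1+s+t)$&$I_0$\\
$\so(11)$&$\sp(2)$&$G_4,\ A=s^3$&$I_1$\\
$\so(7)$&$\so(9)$&$G_5$&$I_1$\\
$\sp(3)$&$\mf g_2$&$G_6$&$II$
\end{tabular}
\caption{Models for the sixteen remaining pairs.}\label{models}
\end{table}

The entries are checked as follows. On a multiplicative axis, $F$ restricts to $X^2(X+b)$ for a shift $X$ of $x$, and the fiber is split exactly when $b$ is a square. Each term added to $G_1$ or $G_3$ lowers the order of $\Delta$ on one axis and preserves it on the other. For $G_4$, the cover on $s=0$ is the square root of $t^2(A/s^2)|_{s=0}$ in the $I_1^*$ cases, and of $t^3$ in the $I_2^*$ case $A=s^3$. For $G_5$ the covers are $(\psi+t)(\psi^2+t^3)$ and $\psi^2-s^3$. For $G_6$ the cover on $t=0$ is $\psi^3+s^4$. Finally, the entries not of type $I_0$ have either $\phi=st$ or $\eta=s^4t^3$, so no entry has a $(4,6)$ point on $\Sigma$. This proves the first part of (C).

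\subsection{The maximal algebras}

Three of the seven algebras in (B) appear in Table \ref{models}. The other four are given by
\begin{equation}
\begin{array}{c|l|c}
\text{algebra}&F&\text{type on }\Sigma\\\hline
\so(15)&x^3+stx^2+s^7&I_1\\
\mf f_4\oplus\su(3)&x^3+s^2x^2+s^4t^3&I_1\\
\mf f_4\oplus\mf g_2&x^3+s^4t^3&II\\
\sp(4)&x^3+t(tx+s^3)^2&II
\end{array}
\end{equation}
The last has $\Delta\propto s^9t^2(4t^4-27s^3)$, with a non-split $I_9$ on $s=0$. After blowing up it reads $y^2=x^3+z(x+\sigma^3)^2$, so $f$ has multiplicity two at $\sigma=z=0$ and there is no $(4,6)$ point. In all seven models the nontrivial covers are branched at $\Sigma$, so the local algebras are the ones listed. This completes (B).

The algebra $\sp(4)\oplus\su(3)$ is contained in no entry of the type $I_1$ table of \cite{MR}. On the other hand, (B) shows that the entry $\so(16)$ of that table does not occur.

\subsection{A missing triple}

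The algebra $\sp(3)\oplus\su(2)\oplus\mf g_2$ lies in $\mf f_4\oplus\mf g_2\subset\mf e_8$. Suppose that it occurs on three curves transverse to $\Sigma$. Their discriminant orders are at least $6$, $2$ and $6$. By \eqref{count}, $\Sigma$ has type $II$, and the three diagrams are $A_5$, $A_1$ and $D_4$.

If some point has $m\ge5$, then the $A_5$ and $D_4$ curves both pass through it, by \eqref{local}. Their algebra has rank at least five, contradicting \eqref{one}.

Otherwise, the curves through a point with $m=2,3,4$ form a subdiagram of $A_2$, $D_4$, $E_6$, respectively. The $A_5$ curve needs a point with $m=4$, and the $D_4$ curve then needs one with $m=3$. Neither can share its point with another flavor branch. This exhausts the seven zeros of $\eta$ and leaves none for the $A_1$ curve. The proof of (C) is complete.

\section{Conclusions}

We have derived the $\mf e_8$ and $\su(2)$ gauging conditions from Weierstrass geometry, with the embedding indices that field theory predicts and with no restriction on how the curves meet. For a $-1$ curve with two transverse neighbors, the $\mf e_8$ condition is also sufficient, so the geometry of that curve imposes no further constraint on the pair of algebras. With three neighbors it does impose further constraints.

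The converse concerns only the unpaired curve. It does not assert that the neighbors can be compactified with prescribed self-intersections, and it does not specify the conjugacy class of the embedding. We have also not considered abelian factors or the global form of the flavor group.

\end{document}
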